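\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\tU}{{\widetilde U}}
\newcommand{\hL}{{\widehat L}}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Tangential Centers of Darboux Systems]{Tangential Centers of Darboux Systems with Irrational Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
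Let $H=\prod P_i^{\alpha_i}$ be a first integral of a plane foliation which has no rational first integral, and let $p$ be a nondegenerate center lying on no invariant algebraic curve. We study the rational perturbations which preserve the center to first order. The answer depends on a map to a torus attached to $H$. If this map is unramified at $p$, they are exactly the Darboux relatively exact forms. If it is ramified and finite, they are sums of Liouvillian and symmetric perturbations. Neither the curves nor the exponents are assumed generic.
\end{abstract}
\maketitle

\begin{quote}
Entre deux v\'erit\'es du domaine r\'eel, le chemin le plus facile et le plus court passe bien souvent par le domaine complexe.

\vspace*{.3cm}
\noindent Paul Painlev\'e
\end{quote}

\section{Introduction}

Let $P_1,\dots,P_m$ be polynomials on $\C^2$ and let $\alpha_1,\dots,\alpha_m$ be complex numbers. Put $H=\prod P_i^{\alpha_i}$, $h=\log H$ and $\theta=dh$. Let $p$ be a nondegenerate zero of $\theta$ off the curves $P_i=0$. The level curves $h=t$ near $p$ carry a vanishing cycle $\gamma(t)$, which in the real picture is an oval around a center. If $\omega$ is a rational $1$-form regular at $p$, the displacement map of the foliation $\theta+\epsilon\omega=0$ is given, to first order in $\epsilon$ and up to sign, by the pseudo-Abelian integral
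\begin{equation}\label{1.1}
I_\omega(t)=\int_{\gamma(t)}\omega .
\end{equation}
The \emph{tangential center problem} asks for the forms $\omega$ with $I_\omega\equiv0$.

When $H$ is a generic polynomial and $\omega$ is polynomial, Ilyashenko \cite{Il} showed that $\omega$ must be relatively exact. For hyperelliptic Hamiltonians, symmetries give further solutions \cite{CM1}. Recent results for Hamiltonians of low degree are in \cite{ABCR}.

When the exponents are irrational, the leaves are transcendental and there is in general no Picard--Fuchs equation (see \cite{BM}, \cite{No} for bounds on the zeroes of \eqref{1.1}). The closest earlier result is that of Christopher and Marde\v si\'c \cite{CM2}, which we quote from memory and do not use. Under genericity assumptions on the curves and on the exponents, $I_\omega\equiv0$ forces $\omega$ to be \emph{Darboux relatively exact}:
\begin{equation}\label{1.2}
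\omega=dG+R\,\theta+\sum_j c_j\frac{dQ_j}{Q_j},\qquad c_j\in\C,
\end{equation}
with $G,R,Q_j$ rational. Movasati \cite{Mo} and Gavrilov--Movasati \cite{GM} study perturbations of fixed degree at suitable logarithmic foliations, in order to identify components of the center variety.

To treat arbitrary curves and exponents, choose a basis $\lambda_1,\dots,\lambda_r$ of the abelian group generated by the $\alpha_i$. Then
\begin{equation}\label{1.3}
\theta=\sum_{i=1}^r\lambda_i\frac{df_i}{f_i},\qquad
\lambda_1,\dots,\lambda_r\ \text{linearly independent over }\Q,
\end{equation}
where the $f_i$ are Laurent monomials in the $P_j$. Thus $\theta$ is the pullback of an invariant form under the map $f=(f_1,\dots,f_r)$ to the torus $\T=\mathbb G_m^r$.

Taking residues shows that $\theta$ restricts to zero on an algebraic curve exactly when $f$ is constant on it. If there is no rational first integral, $f$ is generically finite, so there are finitely many such curves. Remove them from the plane, along with the curves $P_i=0$ and the poles of $\omega$. On the remaining affine surface $U$, the map $f$ is quasi-finite.

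We say that $f$ is \emph{simple} at $p$ if its germ at $p$ has degree one onto its image, as happens when $f$ is an immersion at $p$. We say that $f$ has a \emph{fold} at $p$ if this degree is two and the covering involution $\sigma$ of the germ is a reflection.

\begin{thm}\label{main}
Let $U$ be a smooth affine rational surface and let $f:U\to\T$ be quasi-finite. Let $\theta$ be as in \eqref{1.3}, let $p\in U$ be a nondegenerate zero of $\theta$, and let $\omega\in\Omega^1(U)$.
\begin{enumerate}
\item Assume $f$ is simple at $p$. Then $I_\omega\equiv0$ if and only if \eqref{1.2} holds with $G,R\in\sO(U)$ and $Q_j\in\sO(U)^\times$.
\item Assume instead that $f$ is finite over a Zariski neighborhood of $f(p)$. Then $I_\omega\equiv0$ if and only if
$$\omega=dG+F\theta+\omega_1$$
near $p$, where $G$ is holomorphic and $F$, $\omega_1$ are as follows. The function $F$ is a finite sum of terms $H^{-\nu}h^j\int B$, where $\nu\in\C$ and $B=H^\nu\sum_l h^l\beta_l$ is a closed form with finitely many $\beta_l\in\Omega^1(U)$. The form $\omega_1\in\Omega^1(U)$ satisfies
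\begin{equation}\label{1.4}
\int_{\gamma(t)}A(f)\,\omega_1\equiv0\quad\text{for all }A\in\sO(\T).
\end{equation}
If $f$ has a fold at $p$, one can take $\sigma^*\omega_1=\omega_1$.
\end{enumerate}
\end{thm}

Formula \eqref{1.2} says that $He^{\epsilon G}\prod Q_j^{\epsilon c_j}$ is a first integral modulo $\epsilon^2$. At a fold, $\theta+\epsilon\omega_1$ is reversible in the sense of \.Zo{\l}\k{a}dek \cite{Zo}.

Suppose for example that the $\alpha_i$ themselves are linearly independent over $\Q$, so that $f=(P_1,\dots,P_m)$. Then (1) applies as soon as the $dP_i$ span the cotangent space at $p$. If the leading forms of the $P_i$ have no common zero on the line at infinity, and $\omega$ has poles only along the $P_i=0$, then (2) applies at every $p$. The curves may be reducible, singular or mutually tangent, and the other zeroes of $\theta$ may be degenerate.

We do not treat centers lying on an invariant algebraic curve, or first integrals with exponential factors. Nor do we treat centers at which both assumptions of the theorem fail.

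The proof rests on a statement valid in any dimension. It says that a relation between Euler integrals which holds on one irrational line of exponents comes from a relation valid for all exponents. Write $f^{a}=\prod f_i^{a_i}$, and let $\delta_p$ be a small Lefschetz thimble at $p$.

\begin{thm}\label{lift}
Let $U$ be a smooth connected affine variety of dimension $n$, let $f:U\to\T$ be a morphism, and let $p$ be a nondegenerate zero of the form \eqref{1.3}. Let $\Omega\in\Omega^n(U)$, and assume that the stationary phase expansion of $\int_{\delta_p}f^{-s\lambda}\Omega$ for $s\to\infty$ vanishes. Then there exist $\Omega(a)\in\Omega^n(U)[a_1,\dots,a_r]$ and a nonzero $b\in\C[s]$ such that $\Omega(s\lambda)=b(s)\Omega$, and such that the expansion of $\int_{\delta_p}f^{-a}\Omega(a)$ vanishes on every line $a=s\lambda+v$, $v\in\C^r$.
\end{thm}

Twisted cohomology is carried by the zeroes of $\theta$, including those at infinity. Among the local cycles at these zeroes we single out those which annihilate $\Omega$. Since the $\lambda_i$ are independent, the space of integrals over these cycles has no Stokes phenomenon on any line parallel to $\C\lambda$. It therefore converges at $s=\infty$, and the contiguity relations force it to be rational in $s$.

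Several ingredients are borrowed. The Mellin transform of a $\sD$-module is that of Loeser and Sabbah \cite{LS}. Localization of twisted cohomology at the zeroes of an invariant form on a commutative group is used in \cite{BE} to compute determinants. Lemma \ref{morse} is the usual argument of Morse--Novikov theory. That theory was developed for holomorphic $1$-forms by Kontsevich and Soibelman \cite{KS}, who prove analyticity of the resulting Stokes data. They point out that thimble integrals need not obviously converge; we obtain convergence by bending the thimbles away from the zeroes of $\theta$.

Section 2 contains the local theory and section 3 the global thimbles. Theorem \ref{lift} is proved in section 4, and theorem \ref{main} in section 5.

\section{Logarithmic Forms and Their Zeroes}

In sections 2--4, $U$, $f$ and $\lambda$ are as in theorem \ref{lift}. Put
$$\tU=\{(y,x)\in U\times\C^r\ :\ e^{x_i}=f_i(y)\ \text{for all }i\},\qquad h=\lambda\cdot x .$$
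An element $m\in\Z^r$ acts by $x\mapsto x+2\pi im$. Choose a smooth projective compactification $Y$ of $U$ whose boundary $D$ has simple normal crossings. Let $\Sigma\subset Y$ be the zero set of $\theta$ as a section of $\Omega^1_Y(\log D)$.

\begin{lem}
The map $f$ extends to a neighborhood of $\Sigma$ in $Y$, and is constant on each connected component of $\Sigma$.
\end{lem}
\begin{proof}
If a component $D_j$ of $D$ meets $\Sigma$, the residue $\sum_i\lambda_i\operatorname{ord}_{D_j}f_i$ vanishes. By \eqref{1.3} all the orders vanish, so $f$ extends. The components of $\Sigma$ are complete and $\T$ is affine.
\end{proof}

The covering $\tU$ therefore extends, trivially, over a neighborhood of $\Sigma$. A lift $q$ of a connected component of $\Sigma$ will be called a \emph{critical set}. On it, $x$ has a constant value $x_q$, and $h$ has the \emph{critical value} $c_q=\lambda\cdot x_q$. The critical values may be dense in $\C$. However, \eqref{1.3} shows that
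\begin{equation}\label{free}
\Z^r\ \text{acts freely on the set of critical values.}
\end{equation}
There are finitely many orbits, and finitely many critical sets with a given value.

Let $\rho\ge0$ be a real algebraic function on $Y$ with zero set $\Sigma$. The \emph{tube} $N_q(\varepsilon,\tau)\subset\tU$ is defined near $q$ by $\rho\le\varepsilon$, $|h-c_q|\le\tau$. In a punctured neighborhood of $q$, the function $h$ is a submersion on every stratum of $(Y,D)$. So for $0<\tau\ll\varepsilon\ll1$ we have a Milnor fibration: $h$ fibers the tube over the disc punctured at $c_q$. We fix such $\varepsilon_0,\tau_0$, for which the tubes $N_q=N_q(\varepsilon_0,\tau_0)$ are disjoint. For an angle $\varphi$ and a critical value $c$ put
$$V_c=V_c(\varphi)=\bigoplus_{c_q=c}H_n\big(N_q,\ N_q\cap h^{-1}(c+\tau_0e^{-i\varphi});\ \C\big).$$
This space is finite dimensional. For $\delta\in V_c$, $\Omega'\in\Omega^n(U)$ and an entire function $E$ on $\C^r$, define
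$$L_\delta(E\Omega')(s)=\int_\delta e^{-s(h-c)}E(x)\,\Omega' .$$
Let $S_\varphi$ be the sector $|\arg s-\varphi|\le\pi/3$.

\begin{lem}\label{local}
Let $s\to\infty$ in $S_\varphi$.
\begin{enumerate}
\item $L_\delta(E\Omega')$ has an asymptotic expansion $\hL_\delta(E\Omega')$ in the ring $\sN=\C((s^{-1/d}))[\log s]$, for a fixed integer $d\geq 1$.
\item Given $\Omega'$ and $N$, there is a $K$ such that $L_\delta(E\Omega')=O(|s|^{-N})$ whenever $E$ vanishes to order $K$ at the points $x_q$ with $c_q=c$. The bound is uniform in compact families of such $E$.
\item If $\hL_\delta(E\Omega')=0$, then $L_\delta(E\Omega')=0$, and the integrals of $E\Omega'/dh$ over the transports of $\p\delta$ to nearby fibers vanish.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\delta(t)$ be the transport of $\delta$ with boundary in $h=t$, and put $J(t)=\int_{\p\delta(t)}E\Omega'/dh$. For a holomorphic function $u$ of one variable,
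\begin{equation}\label{GL}
\frac{d}{dt}\int_{\delta(t)}u(h)E\Omega'=u(t)J(t).
\end{equation}
By the regularity and monodromy theorems (\cite{De1}, \cite{Ma}), $J$ is a finite sum of terms $(t-c)^\alpha\log^k(t-c)$ with holomorphic coefficients and $\alpha\in\frac1d\Z$.

Let $t=c+\tau e^{-i\varphi}$ with $\tau\to0$. We use the {\L}ojasiewicz inequality and the triviality of subanalytic families \cite{DM}. For some $\kappa>0$, the tube $N_q(\tau^\kappa,\tau)$ is still a Milnor tube, and computes the same relative homology. So $\delta(t)$ is represented by a subanalytic family of compact chains in these smaller tubes. In a metric on $Y$ their volumes are bounded, and their distance from $D$ is at least a power of $\tau$. On them, $|x-x_q|$ is at most a positive power of $\tau$. Hence, if $E$ vanishes to order $K$,
\begin{equation}\label{small}
\int_{\delta(t)}E\Omega'=O(\tau^{\kappa' K-N_0}),
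\end{equation}
where $\kappa'>0$ and $N_0$ do not depend on $E$. Now (2) follows from \eqref{GL} by an integration by parts.

For arbitrary $E$ and large $K$, \eqref{GL} and \eqref{small} give
$$(-\p_s)^KL_\delta(E\Omega')=\int_c^{c+\tau_0e^{-i\varphi}}e^{-s(t-c)}(t-c)^KJ(t)\,dt .$$
Watson's lemma and $K$ integrations prove (1). If the expansion vanishes, then $J=0$. In that case $L_\delta(E\Omega')$ is a polynomial in $s$ with zero expansion, which proves (3).
\end{proof}

Applying (2) to Taylor remainders, we see that the coefficients of $\hL_\delta(e^{-v\cdot x}\Omega')$ are entire functions of $v$. If $\delta$ belongs to a single critical set $q$, they are $e^{-v\cdot x_q}$ times polynomials in $v$.

Let $V_c^0\subset V_c$ consist of the $\delta$ with $\hL_\delta(\Omega')=0$ for all $\Omega'\in\Omega^n(U)$. Choose representatives $c_1,\dots,c_l$ for the orbits in \eqref{free}, and put
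$$V=\bigoplus_j V_{c_j},\qquad V^0=\bigoplus_jV^0_{c_j},\qquad\mu=\dim V/V^0 .$$
By \eqref{free}, distinct points $x_q$ lying over $c_1,\dots,c_l$ have distinct images in $\T$. Arbitrary finite jets at these points can therefore be interpolated by Laurent polynomials in $f$. In particular, by (2), $\hL_\delta(E\Omega')=0$ for $\delta\in V^0_c$ and all entire $E$.

\begin{lem}\label{wronski}
Let $\delta_1,\dots,\delta_k$ be elements of the spaces $V_{c_j}$ which are linearly independent modulo $V^0$. Then there are $\omega_1,\dots,\omega_k\in\Omega^n(U)$ with $\det\hL_{\delta_i}(\omega_j)\ne0$.
\end{lem}
\begin{proof}
Otherwise there is a nontrivial relation $\sum b_i\hL_{\delta_i}=0$ on $\Omega^n(U)$, with $b_i\in\sN$. Take one with as few terms as possible. Interpolate $1$ at the points over one $c_j$, and $0$ at the others, to high order. By lemma \ref{local}(2) and minimality, only one critical value $c$ occurs in the relation.

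Interpolating $h-c$ in the same way gives $\sum b_i\,\p_s\hL_{\delta_i}=0$. Hence $\sum(\p_sb_i)\hL_{\delta_i}=0$. By minimality the ratios of the $b_i$ are constant, which contradicts independence modulo $V^0$.
\end{proof}

\section{Global Thimbles}

Call $\varphi$ \emph{admissible} if $e^{i\varphi}(c-c')$ is neither real nor purely imaginary whenever $c\ne c'$ are critical values. This excludes countably many angles. Fix an admissible $\varphi$, and put
$$g=\re(e^{i\varphi}h),\qquad g(c)=\re(e^{i\varphi}c).$$

We give $U$ and $\tU$ the complete metric coming from a Hermitian metric on $T_Y(-\log D)$. The function $x$ is Lipschitz, and the norm of a regular form grows at most exponentially with the distance. The norm $|\theta|$ is bounded below outside any neighborhood of $\Sigma$ in $Y$.

From now on we write $a=s\lambda+v$. A function of $s\in S_\varphi$ is \emph{negligible} if it is $O(e^{-T|s|})$ for every $T$.

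\begin{lem}\label{thimble}
Every $\delta\in V_c$ extends to a locally finite cycle $\Delta$ in $\tU$, called a thimble. It is swept out by cycles $\Delta_t$, $t\ge\tau_0$, with $\Delta_{\tau_0}=\p\delta$ and $g=g(c)+t$ on $\Delta_t$. It has the following properties for all $\Omega'\in\Omega^n(U)$.
\begin{enumerate}
\item The integral
$$\Phi_\delta(\Omega')(a)=\int_\Delta e^{-a\cdot x}\,\Omega'$$
converges and is holomorphic for $\re(se^{-i\varphi})>C(1+|v|)$, with $C$ depending on $\Omega'$. For bounded $v$ and $s\to\infty$ in $S_\varphi$, the part $t\ge T$ contributes $O(|e^{-sc}|e^{-T|s|/4})$. In particular,
$$e^{sc}\,\Phi_\delta(\Omega')\sim\hL_\delta(e^{-v\cdot x}\Omega').$$
\item If this expansion vanishes for $v$ in a bounded set, then $\Phi_\delta(\Omega')$ is negligible, uniformly on that set.
\end{enumerate}
\end{lem}
\begin{proof}
Rescaling $\lambda$, we may assume $\varphi=0$. For each component of $\Sigma$ choose a smooth function $Y\to[0,1]$ which equals $1$ near it and is supported inside its tube. Let $\chi_q$ be the lifts of these functions. Choose $0<\kappa\le\tau_0/4$ so small that $\kappa|d\chi_q|\le|\theta|/4$ everywhere. For $0\le u\le1$ put
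$$h_u=h-iu\kappa\sum_q\operatorname{sgn}(\im c-\im c_q)\,\chi_q ,$$
with $\operatorname{sgn}0=0$. Then $\re h_u=g$, and $h_u=h$ on the tubes over $c$. The real linear map $dh_u$ has a right inverse of norm $O(1/|\theta|)$. If $c_q\ne c$, the value of $h_u$ on $q$ lies at distance $|\im(c_q-c)|+u\kappa$ from the line $c+\R$. Let $\xi_u$ be the shortest vector with $dh_u(\xi_u)=1$.

For $u=1$, the preimage of the ray $c+[\tau_0,\infty)$ stays outside a fixed neighborhood of $\Sigma$. Up to additive constants, $h_1$ has only finitely many local shapes. So on this preimage, $\xi_1$ and its first derivatives are bounded in logarithmic frames. Let $\Delta_t$ be obtained from $\p\delta$ by the flow of $\xi_1$.

By Gronwall's inequality the volume of $\Delta_t$ grows at most exponentially. The same holds for the norm of $\Omega'$ on $\Delta_t$, while $|x|$ grows at most linearly. Since $|h-c-t|\le\kappa$ on $\Delta_t$, we have $\re s(h-c)\ge t|s|/4$ there for $s\in S_0$. This proves (1).

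For (2), we first check that the flow of $\xi_u$ from $\p\delta$ exists for all time, for every $u\in[0,1]$. Its speed is bounded outside small neighborhoods of the critical sets. So in a bounded time it can reach only finitely many of these neighborhoods. The corresponding values of $h_u$ are at a positive distance from the ray, and the speed is bounded there too.

It follows that the part $t\le T$ of $\Delta$ is homologous to the corresponding chain for $u=0$, plus a compact chain on which $|h-c-T|\le\kappa$. The chain for $u=0$ consists of $\delta$ and of cycles in the fibers of $h$. Its integral vanishes, by lemma \ref{local}(3) and analytic continuation along the ray. What remains is $O(|e^{-sc}|e^{-T|s|/4})$, and $T$ is arbitrary.
\end{proof}

We choose thimbles for a basis of each $V_{c_j}$ which contains a basis of $V^0_{c_j}$. We extend this choice by linearity and by the action of $\Z^r$. Translation by $m$ multiplies $\Phi_\delta$ by $e^{-2\pi im\cdot a}$. The basis vectors in $V^0$ give negligible integrals. We write $\Phi_1,\dots,\Phi_\mu$ for the integrals given by the others.

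\begin{lem}\label{morse}
Let $\Gamma$ be a compact $n$-cycle in $\tU$, or a thimble for an admissible angle $\varphi'$ with $|\varphi-\varphi'|\le\pi/3$. For each $T$ there are finitely many $\delta_c\in V_c(\varphi)$ such that, for all $\Omega'$,
$$\int_\Gamma e^{-a\cdot x}\,\Omega'=\sum_c\Phi_{\delta_c}(\Omega')(a)+O(e^{-T|s|})$$
on the ray $\arg s=\varphi$, uniformly for bounded $v$.
\end{lem}
\begin{proof}
Cut off all thimbles so far out that their tails contribute $O(e^{-T|s|})$ and their boundaries lie in $g>T+1$. Compact chains in $g\ge T$ also contribute $O(e^{-T|s|})$. It then suffices to find $\tau_1>0$ with the following property. Let $\Gamma$ be a compact chain in $g\ge b$, where $b\le T$, with boundary in $g>T+1$. Then $\Gamma$ is homologous to a finite sum of cut off thimbles plus a chain in $g>b+\tau_1$.

Push $\Gamma$ along the gradient flow of $g$. A trajectory which gains at most $\tau_1$ in a long time must come very close to a critical set $q$. If $\tau_1\ll\tau_0$ is small enough, it cannot afterwards leave the interior of $N_q$. So after a long time, the part of $\Gamma$ in $g\le b+\tau_1$ lies inside finitely many tubes with $|g(c_q)-b|\le2\tau_1$. By excision, its class modulo $g>b+\tau_1$ is a sum of classes in the groups
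$$H_n\big(N_q,\ N_q\cap\{g>b+\tau_1\}\big).$$
By the Milnor fibration, such a group vanishes if $g(c_q)>b+\tau_1$. Otherwise it is the summand of $V_{c_q}$ belonging to $q$. Subtract the corresponding thimbles.
\end{proof}

Put $\nabla_a=d-\sum a_i\,df_i/f_i$, and define
\begin{equation}\label{mellin}
\sM=\Omega^n(U)[a]\big/\nabla_a\Omega^{n-1}(U)[a],\qquad M=\sM\otimes_{\C[a]}\C(a).
\end{equation}
By Stokes' formula, every thimble integral $\Phi$ is a $\C(a)$-linear functional on $M$. It satisfies the contiguity relation
\begin{equation}\label{shift}
\Phi(\Omega')(a+m)=\Phi(f^{-m}\Omega')(a),\qquad m\in\Z^r .
\end{equation}

\begin{prop}\label{rank}
The space $M$ has dimension $\mu$, and $\Phi_1,\dots,\Phi_\mu$ are linearly independent over the meromorphic functions of $(s,v)$.
\end{prop}
\begin{proof}
Lemma \ref{wronski} gives the independence, so $\dim M\ge\mu$. Suppose $\omega_0,\dots,\omega_\mu\in\Omega^n(U)$ are independent in $M$. For very general $a\in\C^r$, they remain independent in $H^n(\Omega^*(U),\nabla_a)$. By Deligne's comparison theorem \cite{De1}, this group is dual to the $n$-th homology of $U$ with coefficients in the local system spanned by $f^{-a}$. That homology is spanned by the image of $H_n(\tU,\C)$ for general $a$, by generic flatness over $\C[\Z^r]$.

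So there are compact cycles $\Gamma_0,\dots,\Gamma_\mu$ in $\tU$, and a $v$, for which
$$s\longmapsto\det\Big(\int_{\Gamma_i}e^{-(s\lambda+v)\cdot x}\,\omega_j\Big)$$
is a nonzero entire function of exponential type. By lemma \ref{morse}, on the ray $\arg s=\varphi$ the matrix is within $O(e^{-T|s|})$ of a matrix of rank at most $\mu$, for every $T$. The determinant thus decays faster than every exponential along a ray. This is impossible for such a function.
\end{proof}

\section{Lifting Relations}

Let $\Omega$ be as in theorem \ref{lift}. Define
$$Z_c(\varphi)=\{\delta\in V_c(\varphi)\ :\ \hL_\delta(\Omega)=0\}.$$
These spaces contain the $V_c^0$, and they are permuted by $\Z^r$. We may assume that a lift of $p$ lies over $c_1$, so that $\delta_p\in Z_{c_1}$. We choose the bases of section 3 so that $\Phi_1,\dots,\Phi_k$ come from a basis of $\bigoplus_j Z_{c_j}/V^0_{c_j}$.

Fix a basis of $M$. Evaluated on it, $\Phi_1,\dots,\Phi_k$ span a $k$-dimensional subspace $W_\varphi(s,v)\subset\C^\mu$. We regard $W_\varphi$ as a meromorphic map to a Grassmannian. The next proposition holds for all $v$, although $Z_c$ was defined using only $v=0$.

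\begin{prop}\label{stokes}
If $\varphi,\varphi'$ are admissible and $|\varphi-\varphi'|\le\pi/3$, then $W_\varphi=W_{\varphi'}$ where both are defined.
\end{prop}
\begin{proof}
Let $\Psi$ be one of the integrals spanning $W_{\varphi'}$. By proposition \ref{rank},
$$\Psi=\sum_{i=1}^\mu X_i(a)\,\Phi_i$$
for unique meromorphic functions $X_i$. By \eqref{shift} they are periodic under $\Z^r$. By symmetry in $\varphi$ and $\varphi'$, it suffices to show that $X_i=0$ for $i>k$.

We work with $v$ near the cube $[0,1]^r$, and with $s$ large on the ray $\arg s=\varphi$. Choose $\omega_1,\dots,\omega_\mu$ as in lemma \ref{wronski}. Choose Laurent polynomials $A_v$, in a fixed finite dimensional space and holomorphic in $v$, such that $A_v(f)e^{-v\cdot x}-1$ vanishes to high order at the points $x_q$ over $c_1,\dots,c_l$.

By lemma \ref{local}(2), once the factors $e^{-sc_j}$ are removed from its rows, the matrix $\Phi_i(A_v(f)\omega_j)$ agrees with the matrix of lemma \ref{wronski} up to a large negative power of $|s|$. It is therefore invertible, with inverse $O(e^{C|s|})$, uniformly in $v$. In particular the $X_i$ have no poles here. The Fourier coefficients
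$$n_{i,m}=\int_{[0,1]^r}X_i(s\lambda+v)\,e^{2\pi im\cdot(s\lambda+v)}\,dv$$
are independent of $s$, because the integrand is periodic and $\p_s$ acts on it as $\lambda\cdot\p_v$.

Apply lemma \ref{morse} to $\Psi$. We claim that $\delta_c\in Z_c$ whenever $g(c)<T$. To see this, evaluate on $\Omega$ at $v=0$. By lemma \ref{thimble}(2), $\Psi(\Omega)$ is negligible, and so are the terms with $\delta_c\in Z_c$. Every other term has size
$$e^{-g(c)|s|}\,|s|^{\alpha}(\log|s|)^j$$
for some $\alpha$ and $j$. The numbers $g(c)$ are distinct, so the largest of these terms cannot be cancelled. This proves the claim.

By \eqref{free}, each $\delta_c$ is the translate, by a single $m\in\Z^r$, of an element of a single $V_{c_j}$. Expand these elements in the chosen bases. Using the inverse matrix above, we obtain
$$X_i=\sum_m n^T_{i,m}\,e^{-2\pi im\cdot a}+O(e^{-(T-C)|s|}),$$
where the sum is finite and $C$ does not depend on $T$. Fix $m$ and let $T$ be large. Letting $s\to\infty$ gives $n_{i,m}=n^T_{i,m}$, and the claim gives $n^T_{i,m}=0$ for $i>k$. So for $i>k$, the function $X_i$ vanishes when $s$ is on the ray and $v$ is in the cube. Hence it vanishes identically.
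\end{proof}

Cover the circle by finitely many arcs $|\arg s-\varphi|<\pi/6$ with $\varphi$ admissible. The $W_\varphi$ glue to a single valued meromorphic map $W$ on a domain $|s|>C(1+|v|)$. Locally it depends only on $s\lambda+v$. By \eqref{shift},
\begin{equation}\label{Wshift}
W(s,v+m)=W(s,v)\,B_m(s\lambda+v),\qquad B_m\in GL_\mu(\C(a)).
\end{equation}

\begin{lem}\label{extend}
$W$ extends meromorphically to all $s\in\C$ and all small $v$.
\end{lem}
\begin{proof}
By \eqref{Wshift}, $W$ extends to a domain $|s|>R$, $|\im v|<1$, with no condition on $\re v$.

Suppose first that $\lambda$ is proportional to a real vector. We may then assume it is real. For real $t$, the map $W(s+t,v-t\lambda)$ is meromorphic on $\re s>R-t$. These maps agree with one another, and as $t\to+\infty$ they give the extension.

Otherwise, $s\mapsto\im(s\lambda)$ is an isomorphism of $\C$ onto a real plane $\Pi\subset\R^r$. Every $a\in\C^r$ is uniquely of the form $s\lambda+v$ with $\im v\perp\Pi$. Since $W$ depends locally only on $a$, it defines a meromorphic map on the tube domain in $\C^r$ given by $|s|>R$, $|\im v|<1$. The base of this tube is connected, and its convex hull is the set of points at distance less than $1$ from $\Pi$.

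By Bochner's theorem, the envelope of holomorphy of a connected tube is its convex hull. Every meromorphic function on a domain in $\C^r$ extends to the envelope of holomorphy \cite{KaS}. Apply this to the ratios of the Pl\"ucker coordinates of $W$.
\end{proof}

\begin{proof}[Proof of theorem \ref{lift}]
By lemma \ref{wronski}, a general choice of $\omega_1,\dots,\omega_k$ in a large space of forms makes the expansion of $\det(\Phi_i(\omega_j))_{i,j\le k}$ nonzero at $v=0$, for each of our finitely many angles. It is then nonzero for all small $v$. Define $w_j(s,v)$ by Cramer's rule from
\begin{equation}\label{cramer}
\Phi_i(\Omega)=\sum_{j=1}^kw_j\,\Phi_i(\omega_j),\qquad 1\le i\le k .
\end{equation}
The $w_j$ are rational functions of $a$ and $W$. By lemma \ref{extend}, they are single valued and meromorphic for all $s$ and small $v$.

For each small $v$, the expansions show that $w_j(\cdot,v)$ has polynomial growth at infinity. So it is a rational function of $s$. For $v=0$ its expansion vanishes, by the definition of $Z_c$. Hence $w_j(s,0)=0$.

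Choose $s_0$ so that the $w_j$ are holomorphic near $(s_0,0)$, and expand them in powers of $s-s_0$. By Kronecker's criterion, for each small $v$ all but finitely many Hankel determinants of the coefficients vanish. By Baire's theorem, all but finitely many vanish identically in $v$. Therefore
$$w_j=b_j/b_0,\qquad b_0,\dots,b_k\in\C\{v\}[s].$$
Take the least common denominator $b_0$ in this factorial ring. Its zero set is the union of the polar sets of the $w_j$, so $b_0(s_0,0)\ne0$. Also $b_j(s,0)=0$ for $j\ge1$.

Since $\delta_p\in Z_{c_1}$, equation \eqref{cramer} implies
$$b_0\,\hL_{\delta_p}(e^{-v\cdot x}\Omega)=\sum_{j\ge1}b_j\,\hL_{\delta_p}(e^{-v\cdot x}\omega_j).$$
Cancel $e^{-v\cdot x_p}$. We get a system of linear equations over $\C[v]$ for the finitely many coefficients of the $b_j$ as polynomials in $s$. As $\C\{v\}$ is flat over $\C[v]$, our solution is a $\C\{v\}$-linear combination of polynomial solutions. Replacing the multipliers by their values at $0$, we obtain a polynomial solution with the same value at $v=0$. So we may assume that all $b_j\in\C[s,v]$.

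Restrict $v$ to a hyperplane complementary to $\C\lambda$. Then $(s,v)$ are linear coordinates on $a$-space, and we put
$$\Omega(a)=b_0\Omega-\sum_{j\ge1}b_j\omega_j,\qquad b(s)=b_0(s,0).$$
Every line parallel to $\C\lambda$ meets the hyperplane, so the theorem follows.
\end{proof}

\section{Tangential Centers}

We now assume the hypotheses of theorem \ref{main}. In both parts, the stated form of $\omega$ clearly implies $I_\omega\equiv0$. Suppose conversely that $I_\omega\equiv0$, and put $\Omega=d\omega$. Since $I_\omega'=\int_\gamma\Omega/dh$, theorem \ref{lift} applies and gives a form $\Omega(a)$.

The module $\sM$ of \eqref{mellin} is the module of global sections of the direct image $f_+\sO_U$, viewed as a right $\sD$-module on $\T$ (\cite{LS}, \cite{HTT}). The $a_i$ act as the invariant vector fields, up to sign. The $i$-th coordinate of $\T$ acts by $\Omega'(a)\mapsto f_i\Omega'(a-e_i)$, where $e_i$ is the $i$-th unit vector.

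Let $\sK\subset\sM$ consist of the classes whose expansion at $p$ vanishes on every line $a=s\lambda+v$. It is a $\sD$-submodule, and it contains the class of $\Omega(a)$. If a form $\Omega'\in\Omega^2(U)$, independent of $a$, has its class in $\sK$, then
\begin{equation}\label{moments}
\int_{\gamma(t)}A(f)\,\Omega'/dh\equiv0\quad\text{for all }A\in\sO(\T).
\end{equation}

\begin{lem}\label{germ}
Suppose $\Omega'$ satisfies \eqref{moments}. Then \eqref{moments} holds for every holomorphic germ $A$ at $f(p)$. If $f$ is simple at $p$, then $\Omega'=0$. If $f$ has a fold at $p$, then $\sigma^*\Omega'=\Omega'$.
\end{lem}
\begin{proof}
Take Morse coordinates with $h-h(p)=yz$. In the case of a fold, choose them so that $\sigma$ exchanges $y$ and $z$. For $u=\sum u_{ij}y^iz^j$ we have
$$\ell(u):=\int_{\gamma(t)}\frac{u\,dy\wedge dz}{dh}=\pm2\pi i\sum_ju_{jj}\,(t-h(p))^j .$$
Each coefficient depends on a finite jet of $u$, which gives the first assertion. We also see that if $\ell(uu')=0$ for all germs $u'$, then $u=0$.

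Write $\Omega'=u\,dy\wedge dz$. Let $\sO_p$ be the analytic local ring, and let $\sO'\subset\sO_p$ be the ring of germs $A(f)$. If $f$ is simple, $\sO_p$ is finite over $\sO'$ with the same field of fractions. So $w\sO_p\subset\sO'$ for some $w\ne0$. Then $\ell(wuu')=0$ for all $u'$, and $u=0$.

At a fold, we have instead $w\sO_p^\sigma\subset\sO'$ with $w\neq0$ invariant. Let $u^+$ be the invariant part of $u$. Since $\ell$ kills anti-invariant functions, $\ell(wu^+u')=0$ for both invariant and anti-invariant $u'$. Thus $u^+=0$, which means that $\Omega'$ is invariant.
\end{proof}

\begin{prop}\label{exact}
There exist $\omega_1\in\Omega^1(U)$ and $\eta\in\Omega^1(U)\otimes\C(s)$ with
\begin{equation}\label{eta}
d(\omega-\omega_1)=(d+s\theta)\,\eta(s).
\end{equation}
In case (1) of theorem \ref{main} one can take $\omega_1=0$. In case (2) one can take $\omega_1$ to satisfy \eqref{1.4}, and to be $\sigma$-invariant if $f$ has a fold, provided $U$ is first replaced by the preimage of a principal open neighborhood $\T_0$ of $f(p)$ over which $f$ is finite.
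\end{prop}
\begin{proof}
Choose $A_1\in\sO(\T)$, with $A_1(f)\ne0$, such that over the open set $A_1\ne0$ the map $f$ is a finite \'etale cover of a smooth closed subvariety $X$. Since $f$ is affine and quasi-finite, $f_+$ is exact on holonomic modules. So the inclusion $\sO_U\subset\sO_U[1/A_1(f)]$ gives $\sM\subset\sM[1/A_1]$.

By Kashiwara's equivalence \cite{HTT}, a submodule of $\sM[1/A_1]$ is generated by its elements killed by the ideal of $X$. These elements are forms independent of $a$. Clearing denominators, we see that if $\sK\ne0$, then $\sK$ contains a nonzero $\Omega'\in\Omega^2(U)$.

In case (1), lemma \ref{germ} now gives $\sK=0$. So $\Omega(a)$ is $\nabla_a$-exact. Setting $a=-s\lambda$ and dividing by $b(-s)$ gives \eqref{eta}.

In case (2), work with $\sD$-modules on $\T_0$. There $f_+\sO_U$ is self-dual, since $f$ is finite. It has no submodule supported on $A_1=0$, hence no such quotient. So it is the intermediate extension of a connection on $X$ with finite monodromy, and is semisimple. The submodule generated by $\sK$ is therefore the image of an idempotent $e$.

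This idempotent is a linear combination of the correspondences given by the components of the fiber square of the cover. As such it acts on rational forms of all degrees, and commutes with $d$ and with multiplication by forms from $\T$. It preserves regularity on $U$, as one sees on a resolution of the Galois closure.

We have $(1-e)\Omega(a)=0$ in $\sM$, which gives \eqref{eta} with $\omega_1=e\omega$. Every form $e\Omega'$ lies in $\sK$ after multiplication by a function on $\T$ which is invertible at $f(p)$. By lemma \ref{germ} it satisfies \eqref{moments}. Taking $\Omega'=d(A(f)\omega)$, we see that the integral in \eqref{1.4} is constant, hence zero. At a fold, the forms $df_i\wedge\omega_1=e(df_i\wedge\omega)$ are $\sigma$-invariant by lemma \ref{germ}. The $df_i$ are invariant and generically span the cotangent space, so $\omega_1$ is invariant.
\end{proof}

Throughout case (2), including its statement in theorem \ref{main}, $U$ is understood to be replaced by this neighborhood $f^{-1}(\T_0)$ of $p$. No replacement is needed when $f$ is finite.

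\begin{lem}\label{jump}
If $f$ is simple at $p$, then $H^1(\Omega^*(U),d+\nu\theta)=0$ for all $\nu\ne0$.
\end{lem}
\begin{proof}
By \cite{De1}, this group is $H^1(U,\chi)$, where $\chi$ is the monodromy character of $H^{-\nu}$. We use the structure theorem for characteristic varieties (\cite{Ar}, \cite[Theorem 1]{ACM}). If $H^1(U,\chi)\ne0$, then either $\chi$ has finite order, or some positive power $\chi^m$ is pulled back by a morphism $\pi$ from $U$ onto a smooth curve $C$.

In the first case a power of $H$ would be a rational first integral, which is impossible since $f$ is quasi-finite. In the second case $C$ is rational. So $\chi^m$ comes from a logarithmic form on $C$, and
$$m\nu\,\theta=\frac{dQ}{Q}+\pi^*\theta_0 .$$
Here $Q\in\sO(U)^\times$, and $\theta_0$ is a linear combination of logarithmic differentials of units on $C$.

Read this identity in $(\sO(U)^\times/\C^\times)\otimes\C$. The numbers $m\nu\lambda_i$ are independent over $\Q$. Hence each $f_i$ lies in the $\Q$-span of $Q$ and the units of $C$. Thus near $p$, the map $f$ factors through $(\pi,Q):U\to C\times\mathbb G_m$.

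As $f$ is simple, the germ of $(\pi,Q)$ at $p$ is finite of degree one. Its target is a smooth surface, so it is an isomorphism. But $\theta$ vanishes at $p$, while it is the pullback of a form without zeroes. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
In \eqref{eta} we may change $\eta$ by $(d+s\theta)u$, for any $u\in\sO(U)\otimes\C(s)$. We first note that one can arrange $\eta=O(1/s)$ at infinity, without creating poles away from $s=0$. Indeed, suppose the leading term at infinity is $\eta_js^j$ with $j\ge0$. Then $\theta\wedge\eta_j=0$. The zeroes of $\theta$ on $U$ are isolated, so $\eta_j=u\theta$ with $u\in\sO(U)$. Subtract $(d+s\theta)(us^{j-1})$ and repeat.

Consider case (2). With $\eta=O(1/s)$, write $\eta=\sum\beta_{\nu,j}(s-\nu)^{-j-1}$. Then \eqref{eta} becomes
$$d(\omega-\omega_1)=\theta\wedge\sum_\nu\beta_{\nu,0},\qquad
(d+\nu\theta)\beta_{\nu,j}+\theta\wedge\beta_{\nu,j+1}=0 .$$
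The second equation says that the forms $B_{\nu,j}=H^\nu\sum_l\beta_{\nu,j+l}\,h^l/l!$ are closed. Put
$$F=-\sum_{\nu,j}H^{-\nu}\,\frac{(-h)^j}{j!}\int B_{\nu,j}.$$
Then $d(F\theta)=\theta\wedge\sum_\nu\beta_{\nu,0}$. So $\omega-\omega_1-F\theta$ is closed near $p$, which proves (2).

Consider case (1). At a pole $\nu\ne0$ of order $j$, the leading coefficient of $\eta$ is closed for $d+\nu\theta$. By lemma \ref{jump} it equals $(d+\nu\theta)u$, and subtracting $(d+s\theta)(u(s-\nu)^{-j})$ lowers the order. We remove all such poles and then normalize at infinity. This leaves
$$\eta=\beta_1s^{-1}+\dots+\beta_js^{-j}.$$

The form $\beta_j$ is closed. Moreover $\theta\wedge\beta_j$ is exact, being equal to $-d\beta_{j-1}$ if $j\ge2$ and to $d\omega$ if $j=1$. Since $U$ is rational, $\beta_j=du+\alpha$, where $u\in\sO(U)$ and $\alpha$ is a linear combination of logarithmic differentials of units. So $\theta\wedge\alpha$ is an exact logarithmic $2$-form. Global logarithmic forms inject into cohomology \cite{De2}, so $\theta\wedge\alpha=0$. The ratio $\alpha/\theta$ is then constant along the leaves and rational, hence equal to a constant $c$.

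If $j\ge2$, subtracting $(d+s\theta)(us^{-j}+cs^{-j-1})$ lowers $j$. When $j=1$, we have $d\omega=\theta\wedge du$. So $\omega+u\theta$ is a closed regular form on the rational surface $U$. It therefore equals $dG+\sum c_j\,dQ_j/Q_j$, which is \eqref{1.2}.
\end{proof}

\end{document}
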